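\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}\def\e{\epsilon}
\def\G{\Gamma}\def\k{\kappa}\def\l{\lambda}\def\z{\zeta}\def\th{\theta}
\def\pa{\partial}\def\na{\nabla}\def\we{\wedge}\def\nn{\nonumber}
\def\ve{\varepsilon}
\def\fg{\mathfrak g}\def\fh{\mathfrak h}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cJ{\mathcal J}\def\cM{\mathcal M}
\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cT{\mathcal T}\def\cX{\mathcal X}
\def\cY{\mathcal Y}\def\cZ{\mathcal Z}\def\DD{\mathbb D}
\def\tD{\widetilde D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Chiral Pauli Reductions of\\ Six-dimensional Gauged Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

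\begin{document}
\maketitle

\begin{abstract}
Two consistent reductions of Salam-Sezgin type supergravities on a sphere with a monopole are known. One keeps the $SU(2)$ gauge fields of the isometry group and is non-chiral, while the other is chiral but discards these gauge fields. It is shown here that $SU(2)$ and chirality can be kept together. For any compact gauge group and any embedding of the monopole, one consistent reduction retains the $SU(2)$ gauge fields, the gauge fields that commute with the monopole and are orthogonal to it, and matter that is in general chiral. When the gravitino has unit monopole charge, the reduced theory is an $N=1$ supergravity with an explicit K\"ahler potential and superpotential. For the Salam-Sezgin vacuum with charged hypermultiplets, the entire massless sector is shown to be a consistent truncation if and only if no hyperino has a larger charge than the gravitino. The examples include a supersymmetric Minkowski vacuum with gauge group $SU(2)\times E_6$, three ${\bf27}$'s and Yukawa couplings, and the two-family $SO(10)$ compactification of the $E_6\times E_7\times U(1)_R$ model.
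\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

Kaluza-Klein theory has long had two goals: to obtain Yang-Mills fields from the isometries of an internal space, and to obtain chiral fermions. At the linearised level, both are met by a two-sphere carrying a magnetic monopole \cite{RSS}. It is much harder to meet them in a consistent reduction, in which every solution of the reduced theory lifts to an exact solution of the original one. The gauge fields of a coset space normally act as sources for massive gravitons \cite{DNPW}, and the exceptions, known as Pauli reductions \cite{CGLP}, depend on special cancellations. The best known Pauli reductions lead to theories with extended supersymmetry, which in four dimensions cannot be chiral.

The Salam-Sezgin model \cite{SS} is a natural place to look for a chiral example, since it has an $N=1$ supersymmetric $({\rm Minkowski})_4\times S^2$ vacuum. Gibbons and Pope \cite{GP} found a Pauli reduction about this vacuum, giving supergravity coupled to an $SU(2)$ vector multiplet and a neutral scalar multiplet. More recently, Ma and L\"u \cite{ML} rederived its bosonic sector from a group manifold reduction and found a related reduction of heterotic supergravity on $\mathbb R\times T^{1,1}$, which was extended to the fermions in \cite{Pope}. All the fermions in these reduced theories are singlets or lie in the adjoint representation.

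The question of chirality was taken up by Pope, Pugh and Stelle \cite{PPS}, whose work is the closest to ours. They constructed a second reduction about the same vacuum, in which the $SU(2)$ gauge fields are dropped and the massive $U(1)_R$ vector multiplet is kept. With hypermultiplets on $Sp(n,1)/(Sp(n)\times Sp(1))$ and one particular embedding of $U(1)_R$, this gives chiral matter coupled to further gauge fields, without a superpotential. They reported that further gauge fields did not appear to be compatible with the $SU(2)$ gauge fields, although it had been remarked in \cite{GP} that a Yang-Mills sector could be carried along. Chiral matter has therefore been available only at the price of the Pauli gauge fields. Matter couplings cannot be avoided in these models, since they are needed for anomaly cancellation \cite{RSSS}, and many anomaly-free spectra with hyperinos charged under the gauged R-symmetry are now known \cite{ST,GPSS}.

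We should say precisely what is meant below by chirality and by consistency. A four-dimensional theory is called chiral if its left-handed fermions form a complex representation of the gauge group. As in \cite{GP,PPS}, we work with the classical two-derivative theory, without Green-Schwarz counterterms. Also as in those papers, consistency refers to the full non-linear bosonic equations without fermion bilinears, together with the fermionic equations at linear order in the fermions on an arbitrary bosonic configuration of the ansatz. For monopoles without R-charge we shall include the bilinears as well.

The aim of this article is to construct a chiral Pauli reduction, and to do so for an arbitrary compact gauge group, hypermultiplet target space and monopole embedding. Section \ref{s:6d} presents the six-dimensional theory in suitable variables. Section \ref{s:red} gives the ansatz and verifies all the field equations and supersymmetry transformations. Matter arises both from the hypermultiplets and from the charged vector multiplets, and the two kinds are coupled by a superpotential. In Section \ref{s:massless} we find the necessary and sufficient condition for the whole massless sector of the Salam-Sezgin vacuum to be a consistent truncation. The hypermultiplet couplings of \cite{PPS} satisfy it. Section \ref{s:ex} contains examples with Yukawa couplings and with an anomaly-free six-dimensional spectrum.

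Several ingredients come from earlier work. Our ansatz for the internal components of the Yang-Mills field is that of coset space dimensional reduction \cite{FM}, in whose gravitational version the isometry gauge fields ordinarily have to be discarded \cite{CMPZ}. We were guided in the choice of fields by the principle that the singlets of a generalised structure group should form a consistent truncation \cite{CJPW}, and our fermionic variables are modelled on those of heterotic generalised geometry \cite{CMTW}. The verification itself is a direct calculation and does not rely on these formalisms.

\section{Six-dimensional Gauged Supergravity in the String Frame}
\label{s:6d}

We consider $N=(1,0)$ supergravity coupled to one tensor multiplet, to the vector multiplets of a compact group $G$, and to $n$ hypermultiplets \cite{NS}. The gauge couplings are absorbed into a positive invariant inner product $\ip{\ }{\ }$ on the Lie algebra $\fg$. The hyperscalars $q$ take values in a quaternionic K\"ahler manifold $\cM$ with metric $h$. Each $X\in\fg$ determines a Killing vector $k_X$, a moment map $P_X\in\mathfrak{sp}(1)$ and a corresponding matrix $C_X\in\mathfrak{sp}(n)$, and $Dq=dq+k_A$. Besides the spin connection and the pulled-back $Sp(1)\times Sp(n)$ connection, the covariant derivative of a fermion contains a term $T_A$. Here $T_X=P_X$ for the gravitino and tensorino, $T_X=P_X+{\rm ad}\,X$ for the gauginos, and $T_X=C_X$ for the hyperinos. We often regard $k$ and $T$ as $\fg$-valued, so that $\ip Xk=k_X$.

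The bosonic action in the string frame is
\begin{equation}
S=\int d^6x\sqrt{-g}\,e^{-2\Phi}\Big[R+4(\pa\Phi)^2-\tfrac1{12}H^2-\tfrac14\ip{F_{MN}}{F^{MN}}-h(D_Mq,D^Mq)-V\Big],
\label{act6}
\end{equation}
where $dH=\frac12\langle F\we F\rangle$ and $V=8\sum_I|P_I|^2$. The sum runs over an orthonormal basis of $\fg$, and $|P|^2=-\frac12{\rm tr}P^2$. We write $\tD_M=D_M-2\pa_M\Phi$, define a current by $\ip X{\cJ_M}=h(k_X,D_Mq)$, and define the covariant variation $\d'B$ by $\d H=d\d'B+\langle\d A\we F\rangle$. With $\Delta_{MN}=\d g_{MN}+\d'B_{MN}$, the variation of the action is
\begin{equation}
\d S=\int\!\sqrt{-g}\,e^{-2\Phi}\Big[-\tfrac12\Delta^{MN}(2\cE-\cB)_{MN}+\ip{\d A^N}{\cY_N}+h(\d q,\cX)+\cR\,\d\log(\sqrt{-g}\,e^{-2\Phi})\Big].
\label{var}
\end{equation}
The bosonic field equations are thus the vanishing of
\begin{align}
\cE_{MN}&=R_{MN}+2\na_M\na_N\Phi-\tfrac14H_{MPQ}H_N{}^{PQ}-\tfrac12\ip{F_{MP}}{F_N{}^P}-h(D_Mq,D_Nq)\,,\nn\\
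\cB_{MN}&=\tD^PH_{PMN}\,,\qquad\cX=2\tD^MD_Mq-{\rm grad}\,V\,,\nn\\
\cY_N&=\tD^MF_{MN}-\tfrac12H_{NPQ}F^{PQ}-2\cJ_N\,,\nn\\
\cR&=R+4\Box\Phi-4(\pa\Phi)^2-\tfrac1{12}H^2-\tfrac14\ip{F_{MN}}{F^{MN}}-h(D_Mq,D^Mq)-V\,.
\label{eom6}
\end{align}

The fermions are symplectic Majorana-Weyl spinors. We use the string frame gravitino $\psi_M$, the gauginos $\l$, the hyperinos $\z$, and the combination $\rho=\G^M\psi_M-2\chi$ in place of the tensorino $\chi$. A slash denotes contraction of all indices with an antisymmetrised product of gamma matrices, with no numerical factor. A tangent vector $v$ of $\cM$ maps $Sp(1)$ doublets to $Sp(n)$ vectors, which we write as $v\cdot\e$, and also maps $Sp(n)$ vectors to doublets, which we write as $v\circ\z$. In terms of the operators
\begin{equation}
\cD_M=D_M+\tfrac18H_{MNP}\G^{NP},\qquad \cS=\tfrac14\slashed F+2T,\qquad \DD=\G^MD_M-\slashed\pa\Phi+\tfrac1{24}\slashed H\,,
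\end{equation}
the supersymmetry transformations are
\begin{gather}
\d\psi_M=\cD_M\e\,,\qquad\d\l=\cS\e\,,\qquad\d\rho=\DD\e\,,\qquad\d\z=\G^MD_Mq\cdot\e\,,\nn\\
\Delta_{MN}=-\tfrac12\bar\e\,\G_N\psi_M\,,\qquad\d A_M=\tfrac14\bar\e\,\G_M\l\,,\qquad\d\log(\sqrt{-g}\,e^{-2\Phi})=-\tfrac14\bar\e\rho\,,
\label{susy6}
\end{gather}
and $\d q$ is a constant multiple of the tangent vector $\bar\e\z$. The fermionic field equations are the vanishing of
\begin{align}
\cE^\psi_M&=\DD\psi_M-\tfrac12H_{MNP}\G^P\psi^N+\tfrac12\ip{F_{MN}}{\G^N\l}-\cD_M\rho+2D_Mq\circ\z\,,\nn\\
\cE^\l&=\DD\l-F_{MN}\G^N\psi^M-\cS\rho+4k\circ\z\,,\nn\\
\cE^\rho&=\DD\rho-(\cD^M-2\pa^M\Phi)\psi_M-\tfrac12\ip\cS\l-\G^MD_Mq\circ\z\,,\nn\\
\cE^\z&=\DD\z-2D^Mq\cdot\psi_M-2k_I\cdot\l^I+\G^MD_Mq\cdot\rho\,.
\label{feom6}
\end{align}
Appendix \ref{app} relates these to the Einstein frame equations of \cite{PPS}. From now on, six-dimensional quantities carry hats.

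\section{Pauli Reduction on a General Monopole Background}
\label{s:red}

\subsection{The Bosonic Sector}
\label{s:bos}

The monopole is specified by a non-zero element $Q\in\fg$ for which $\exp(4\pi Q)$ acts trivially on all the fields. We set
\begin{equation}
\k=\ip QQ\,,\qquad\fg_p=\{X\in\fg_{\mathbb C}:[Q,X]=ipX\}\,,\qquad\fh=\{X\in\fg:[Q,X]=0,\ \ip QX=0\}\,.
\end{equation}
Let $\cZ$ be a connected component of the zero set of $k_Q$. We assume that this set is non-empty, as it always is when $\cM$ is a non-compact symmetric space. Being the zero set of a Killing vector, $\cZ$ is totally geodesic, and $T\cZ$ is the $Q$-invariant part of $T\cM$. Along $\cZ$, the element $Q$ acts on the $Sp(1)$ and $Sp(n)$ bundles by the covariantly constant matrices $P_Q$ and $C_Q$, and we use frames in which these are constant. The maps $X\mapsto k_X,P_X,C_X$ commute with the action of $Q$.

We split the tangent space index into a spacetime index $\a$ and a sphere index $a=1,2$. Let $\cT$ be the generator which acts as $Q$ on gauge and target space indices, and at the same time rotates the tangent plane of the sphere. We call a quantity \emph{neutral} if it depends only on the spacetime coordinates $x$ and is annihilated by $\cT$.

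The four-dimensional bosons will be a metric, a two-form, a dilaton $\Phi$, an $\mathfrak{su}(2)$ gauge field $\cA$, an $\fh$ gauge field $A$, scalars $q\in\cZ$, and a neutral pair of $\fg$-valued scalars $w_a$. Neutrality of this pair means that
\begin{equation}
[Q,w_a]=\ve_{ab}w_b\,,\qquad\hbox{or equivalently}\qquad w=\tfrac1{\sqrt2}(w_1+iw_2)\in\fg_{-1}\,.
\end{equation}
It follows that $\ip{w_a}{w_b}=|w|^2\d_{ab}$. We restrict to $|w|^2<\k$ and define
\begin{equation}
r^2=e^{2s}=\tfrac12(\k-|w|^2)\,,\qquad j=\ip{w_1}{Dw_2}\,,\qquad\Sigma=[w_1,w_2]-Q\,,\qquad k_a=k_{w_a}\,.
\label{rdef}
\end{equation}
Invariance of the inner product then gives
\begin{equation}
\mu_{ab}\equiv\ip{w_a}{Dw_b}=-2r^2ds\,\d_{ab}+\ve_{ab}\,j\,,\qquad\ip Q\Sigma=-2r^2\,.
\label{ids}
\end{equation}

Let $t_i$ be generators of $\mathfrak{su}(2)$ with $[t_i,t_j]=\ve_{ijk}t_k$, and let $u(y)$ be a local section of $SU(2)\to S^2=SU(2)/U(1)$. For an $\mathfrak{su}(2)$-valued field $X(x)$ we write $\check X=u^{-1}Xu$. We also set
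\begin{equation}
\th=u^{-1}du+u^{-1}\cA u\,,\qquad f=d\th+\tfrac12[\th,\th]=\check\cF\,,\qquad\Theta(X)=X^3Q+X^aw_a\,,
\end{equation}
where $\cF$ is the field strength of $\cA$. Our ansatz is
\begin{align}
\hat e^\a&=e^\a\,,&\hat e^a&=r\,\th^a\,,&\hat\Phi&=\Phi+s\,,\nn\\
\hat q&=q\,,&\hat A&=A+\Theta(\th)\,,&\hat H&=H-r^2f^a\we\th^a-j\we\th^1\we\th^2\,.
\label{ansatz}
\end{align}
A change of section $u\to ue^{\tau t_3}$ amounts to a frame rotation together with the gauge transformation $e^{\tau Q}$, so the ansatz is globally defined. For $G=U(1)$ and no hypermultiplets it is the ansatz of \cite{GP}, with $\k=1/(4g^2)$ in terms of the coupling $g$ used there. In general, the radius of the sphere is tied to the charged scalars by \eqref{rdef}. This choice ensures that
\begin{equation}
\ip{\Theta(X)}{\Theta(Y)}+2r^2X^aY^a=\k\,X^iY^i\,,
\label{key}
\end{equation}
which is the identity that will remove the $y$ dependence from the field equations.

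In any covariant derivative, the terms proportional to $\th^3$ combine into $\th^3\cT$ and drop out on neutral quantities. Since $d\check X=u^{-1}(DX)u-[\th,\check X]$, they drop out on $\check X^a$ and $\Theta(\check X)$ as well. What remains is the four-dimensional $SU(2)$-covariant derivative in the $\a$ directions, together with
\begin{equation}
\pa_b\check X=-r^{-1}[t_b,\check X]\,,\qquad\hbox{so that}\qquad\pa_b\check X^a=-r^{-1}\ve_{ab}\check X^3\,,\qquad\pa_a\check X^a=0\,.
\label{vert}
\end{equation}
We therefore omit the $\th^3$ terms from now on. The field strengths are
\begin{equation}
\hat F=F+\Theta(f)+Dw_a\we\th^a+\Sigma\,\th^1\we\th^2\,,\qquad\hat D\hat q=Dq+k_a\th^a\,.
\end{equation}

We first check the Bianchi identity. Suppressing wedge symbols, equations \eqref{ids} and \eqref{key} give
\begin{equation}
\tfrac12\ip{\hat F}{\hat F}=\tfrac12\ip FF+\tfrac\k2\cF^i\cF^i-r^2f^af^a+\mu_{ab}f^a\th^b-\big(2r^2f^3+dj\big)\th^1\th^2\,,
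\end{equation}
where we used $dj=\ip{Dw_1}{Dw_2}-\ip F{[w_1,w_2]}$. We also have $d(f^a\th^a)=f^af^a+2f^3\th^1\th^2$ and $d(\th^1\th^2)=\ve_{ab}f^a\th^b$. The six-dimensional Bianchi identity therefore reduces to
\begin{equation}
dH=\tfrac12\langle F\we F\rangle+\tfrac\k2\cF^i\we\cF^i\,.
\end{equation}
The same algebra shows that a variation of the four-dimensional fields, with $\d\th=u^{-1}\d\cA\,u$, induces $\d'\hat B=\d'B-r^2\d\th^a\we\th^a-\ip{w_1}{\d w_2}\,\th^1\we\th^2$. The variations that stay within the ansatz are thus
\begin{gather}
\hat\Delta_{\a\b}=\Delta_{\a\b}\,,\qquad\hat\Delta_{\a a}=0\,,\qquad\hat\Delta_{a\a}=2r\,\d\th^a_\a\,,\qquad\hat\Delta_{ab}=-r^{-2}\ip{w_a}{\d w_b}\,,\nn\\
\d\hat A_\a=\d A_\a+\Theta(\d\th_\a)\,,\qquad\d\hat A_b=r^{-1}\d w_b\,.
\label{tangent}
\end{gather}

We now substitute into \eqref{eom6}, using the curvature and divergence lemmas of Appendix \ref{app}. It is convenient to define
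\begin{align}
\Upsilon_\b&=\tD^\a\cF_{\a\b}-\tfrac12H_{\b\g\d}\cF^{\g\d}\,,\nn\\
\cG_{\a\b}&=2\pa_\a s\,\pa_\b s+\frac{j_\a j_\b}{2r^4}+\frac{\ip{D_\a w_a}{D_\b w_a}}{2r^2}\,,\nn\\
U&=V+\frac{h(k_a,k_a)}{r^2}+\frac{|\Sigma|^2}{2r^4}-\frac2{r^2}\,.
\label{U}
\end{align}
In $\hat\cE_{\a\b}$, the Ricci tensor and the three-form each contribute $-\frac12r^2f^a_{\a\g}f^a_\b{}^\g$, and the Yang-Mills field contributes $-\frac12\ip{\Theta(f_{\a\g})}{\Theta(f_\b{}^\g)}$. By \eqref{key} the sum is independent of $y$. The same combination occurs in $\hat\cR$, and we obtain
\begin{align}
\hat\cE_{\a\b}&=R_{\a\b}+2\na_\a\na_\b\Phi-\tfrac14H_{\a\g\d}H_\b{}^{\g\d}-\tfrac\k2\cF^i_{\a\g}\cF^i_\b{}^\g-\tfrac12\ip{F_{\a\g}}{F_\b{}^\g}\nn\\
&\quad-\cG_{\a\b}-h(D_\a q,D_\b q)\,,\nn\\
\hat\cR&=R+4\Box\Phi-4(\pa\Phi)^2-\tfrac1{12}H^2-\tfrac\k4\cF^2-\tfrac14F^2-\cG^\a{}_\a-h(D_\a q,D^\a q)-U\,,\nn\\
\hat\cB_{\a\b}&=\tD^\g H_{\g\a\b}\,.
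\label{ext}
\end{align}
For $\hat\cE_{\a a}$, the hyperscalar term vanishes because $k_a$ is normal to $\cZ$. The gravitational and dilaton terms, the three-form and the Yang-Mills field contribute respectively
\begin{equation}
\tfrac r2\tD^\b f^a_{\a\b}+rf^a_{\a\b}\pa^\b s\,,\qquad
\tfrac r4H_{\a\b\g}f^{a\b\g}+\tfrac1{2r}\ve_{ab}f^b_{\a\b}j^\b\,,\qquad
\tfrac1{2r}f^b_{\a\b}\,\mu^\b_{ba}\,.
\end{equation}
The terms in $\pa s$ and $j$ cancel by \eqref{ids}. Together with the mixed components of the three-form equation, this gives
\begin{equation}
2\hat\cE_{\a a}=\hat\cB_{\a a}=-r\,\check\Upsilon^a_\a\,.
\label{mixed}
\end{equation}
In $\hat\cE_{ab}$ the terms $f^a_{\a\b}f^{b\a\b}$ cancel between the Ricci tensor and the three-form, and we find
\begin{align}
\hat\cE_{ab}&=\d_{ab}\Big[\frac1{r^2}-\tD^\a\pa_\a s-\frac{j^\a j_\a+|\Sigma|^2}{2r^4}-\frac{\ip{D^\a w_c}{D_\a w_c}}{4r^2}-\frac{h(k_c,k_c)}{2r^2}\Big]\,,\nn\\
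\hat\cB_{ab}&=-r^2\ve_{ab}\,\tD^\a(r^{-4}j_\a)\,.
\label{int}
\end{align}

We turn next to the Yang-Mills equation. In $\hat\cY_\b$, the term $f^a_{\a\b}D^\a w_a$ from the divergence cancels against $-\hat H_{\b\g a}\hat F^{\g a}$. In $\hat\cY_b$, the term $-\frac r2f^b_{\a\b}\hat F^{\a\b}$ from the divergence cancels against $-\frac12\hat H_{b\a\b}\hat F^{\a\b}$. This leaves
\begin{align}
\hat\cY_\b&=\Theta(\check\Upsilon_\b)+\cY_\b\,,\nn\\
\cY_\b&\equiv\tD^\a F_{\a\b}-\tfrac12H_{\b\g\d}F^{\g\d}-r^{-2}[w_a,D_\b w_a]+r^{-4}j_\b\Sigma-2\hat\cJ_\b\,,\nn\\
\hat\cY_b&=r\tD^\a(r^{-2}D_\a w_b)+r^{-3}\ve_{cb}[w_c,\Sigma]-r^{-3}\ve_{bc}\,j^\a D_\a w_c-2\hat\cJ_b\,.
\label{ym}
\end{align}
Both $\cY_\b$ and $\hat\cY_b$ are neutral. Finally, since $\na_kk=-\frac12{\rm grad}\,h(k,k)$ for a Killing vector, the hyperscalar equation becomes
\begin{equation}
\hat\cX=2\tD^\a D_\a q-{\rm grad}\big(V+r^{-2}h(k_a,k_a)\big)\,.
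\end{equation}
This is neutral, and hence tangent to $\cZ$.

Three of these equations correspond to fields that we have not retained. They are the $Q$ component of $\cY_\b$, which belongs to the massive vector, and the two equations \eqref{int}, which belong to the radius and to the internal part of the two-form. The first holds identically, because $k_Q=0$ and
\begin{equation}
\ip Q{\cY_\b}=-r^{-2}\ve_{ab}\,\mu_{\b\,ba}+r^{-4}j_\b\ip Q\Sigma=2r^{-2}j_\b-2r^{-2}j_\b=0\,.
\end{equation}
Thus $\cY_\b$ lies in $\fh$. For the other two, we contract $\hat\cY_b$ with $w_a$ and use $\ip{w_a}{[w_c,\Sigma]}=\ve_{ac}(|\Sigma|^2-2r^2)$, which gives
\begin{align}
\ip{w_a}{\hat\cY_b}&=r\tD_\a(r^{-2}\mu^\a_{ab})-r^{-1}\ip{D^\a w_a}{D_\a w_b}-r^{-3}\d_{ab}(|\Sigma|^2-2r^2)\nn\\
&\quad-r^{-3}\ve_{bc}\,j_\a\mu^\a_{ac}-2r^{-1}h(k_a,k_b)\,.
\end{align}
A neutral symmetric tensor is proportional to $\d_{ab}$. Inserting \eqref{ids} and comparing with \eqref{int}, we therefore find
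\begin{equation}
\ip{w_a}{\hat\cY_b}=r\,(2\hat\cE-\hat\cB)_{ab}\,.
\label{miracle}
\end{equation}
The equations \eqref{int} are thus consequences of the equation for $w$.

It remains to show that the reduced equations follow from an action. By \eqref{ext}, the six-dimensional action evaluated on the ansatz is, up to a boundary term, $4\pi$ times
\begin{equation}
S_4=\int d^4x\sqrt{-g}\,e^{-2\Phi}\Big[R+4(\pa\Phi)^2-\tfrac1{12}H^2-\tfrac\k4\cF^2-\tfrac14F^2-\cG^\a{}_\a-h(D_\a q,D^\a q)-U\Big].
\label{act4}
\end{equation}
Its variation is found by inserting \eqref{tangent} into \eqref{var}. The metric, two-form, dilaton and hyperscalars give $\hat\cE_{\a\b}$, $\hat\cB_{\a\b}$, $\hat\cR$ and $\hat\cX$. By \eqref{key}, \eqref{mixed} and \eqref{miracle}, the remaining terms are
\begin{equation}
\k\,\d\cA^{i\a}\Upsilon^i_\a+\ip{\d A^\a}{\cY_\a}+r^{-1}\Big\langle\d w_b\,,\ \hat\cY_b+\frac1{2r^2}\,w_a\ip{w_a}{\hat\cY_b}\Big\rangle\,.
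\end{equation}
The operator acting on $\hat\cY_b$ in the last term is positive definite and preserves the space of neutral pairs, so the $w$ equation is equivalent to $\hat\cY_b=0$. We conclude that \emph{the ansatz \eqref{ansatz} solves all the six-dimensional bosonic equations if and only if the four-dimensional fields solve the equations of \eqref{act4}}. The reduced theory has gauge algebra $\mathfrak{su}(2)\oplus\fh$.

One pattern in these equations will recur. Given $X(x)\in\mathfrak{su}(2)$ and $X'(x)\in\fg$ with $\ip Q{X'}=0$, we call the pair
\begin{equation}
\hat X_c=-r\check X^c+\frac1{2r}\ip{w_c}{X'}\,,\qquad\hat X=\Theta(\check X)+X'
\label{lift}
\end{equation}
the \emph{lift} of $(X,X')$. Equations \eqref{mixed}, \eqref{ym} and \eqref{miracle} say that $(2\hat\cE-\hat\cB)_{\a b}=0$, and that $\big((2\hat\cE-\hat\cB)_{cN},2\hat\cY_N\big)$ is the lift of neutral data. These data are $(2\Upsilon_\b,2\cY_\b)$ for $N=\b$, and $(0,2\hat\cY_b)$ for $N=b$.

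\subsection{The Supersymmetry Transformations}
\label{s:susy}

We keep six-dimensional notation for the spinors. With $\G_*=\frac12\ve_{ab}\G^{ab}$, the generator $\cT$ acts on them as
\begin{equation}
\cT=T_Q-\tfrac12\G_*\,.
\end{equation}
A neutral spinor therefore has $T_Q=\pm\frac i2$ and $\G_*=\pm i$, with correlated signs. Since its six-dimensional chirality is fixed, its four-dimensional chirality is determined by the sign of its monopole charge. This is the origin of chirality in the reduced theory.

The four-dimensional fermions are neutral spinors $\psi_\a$, $\rho$ and $\z$, an $SU(2)$ triplet $\Lambda$ of neutral doublets, and a neutral $\fg$-valued doublet $\xi$ with $\ip Q\xi=0$. The ansatz is that $(\hat\psi_c,\hat\l)$ is the lift of $(\Lambda,\xi)$. Writing $\xi_a=\ip{w_a}\xi$, we take
\begin{equation}
\hat\psi_\a=\psi_\a\,,\quad\hat\rho=\rho\,,\quad\hat\z=\z\,,\qquad\hat\psi_c=-r\check\Lambda^c+\frac{\xi_c}{2r}\,,\qquad\hat\l=\Theta(\check\Lambda)+\xi\,.
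\label{fansatz}
\end{equation}
This makes sense for every $Q$. Non-zero neutral doublets, such as $\psi_\a$, $\rho$, $\Lambda$ and the supersymmetry parameter, exist precisely when $|P_Q|=\frac12$. In that case each is equivalent to one four-dimensional Weyl spinor.

From the connections \eqref{omega} and \eqref{torsion}, we find
\begin{equation}
\hat\cD_\a=\cD_\a\,,\qquad\hat\cD_c=\pa_c-\tfrac r4\slashed f^c+\tfrac1{2r}\ip{w_c}\cS\,,\qquad\hat\cS=\tfrac14\Theta(\slashed f)+\cS\,,\qquad\hat\DD=\DD+\G^a\pa_a\,,
\label{ops}
\end{equation}
where the four-dimensional operators
\begin{align}
\cD_\a&=D_\a+\tfrac18H_{\a\b\g}\G^{\b\g}-\tfrac1{4r^2}\,j_\a\G_*\,,\nn\\
\cS&=\tfrac14\slashed F+\tfrac1{2r}D_\a w_a\G^{\a a}+\tfrac1{2r^2}\Sigma\,\G_*+2T\,,\nn\\
\DD&=\G^\a D_\a-\slashed\pa\Phi+\tfrac1{24}\slashed H-\tfrac1{4r^2}\,\slashed j\,\G_*+r^{-1}\G^aT_{w_a}
\end{align}
all preserve neutrality. There is no Pauli coupling in $\hat\DD$, because the term $\frac r8\G^a\slashed f^a$ from the spin connection is cancelled by the three-form. By \eqref{ids} we also have
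\begin{equation}
\ip Q\cS=2\cT\,.
\label{QS}
\end{equation}
For any neutral spinor $\e$, the pair $(\hat\cD_c\e,\hat\cS\e)$ is therefore the lift of $(\frac14\slashed\cF\e,\cS\e)$.

Suppose now that $|P_Q|=\frac12$, and let $\e$ be a neutral supersymmetry parameter. The last remark shows that the fermionic transformations in \eqref{susy6} preserve the form \eqref{fansatz}, with
\begin{gather}
\d\psi_\a=\cD_\a\e\,,\qquad\d\rho=\DD\e\,,\qquad\d\Lambda=\tfrac14\slashed\cF\e\,,\qquad\d\xi=\cS\e\,,\nn\\
\d\z=(\G^\a D_\a q+r^{-1}\G^ak_a)\cdot\e\,.
\label{susy4}
\end{gather}
For the bosons, neutrality implies that $\bar\e\,\G_a\psi_\a=\bar\e\,\G_a\Lambda=0$, that $\bar\e\,\G_\a\xi$ lies in $\fh$, that $\bar\e\,\G_b\xi$ is a neutral pair, and that $\bar\e\z$ is tangent to $\cZ$. Hence
\begin{equation}
\hat\Delta_{\a a}=0\,,\qquad\hat\Delta_{a\a}=\tfrac r2\,\bar\e\,\G_\a\check\Lambda^a\,,\qquad\hat\Delta_{ab}=-\tfrac1{4r}\ip{w_a}{\bar\e\,\G_b\xi}\,.
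\end{equation}
These expressions, and $\d\hat A_M=\frac14\bar\e\,\G_M\hat\l$, have exactly the form \eqref{tangent}, with
\begin{equation}
\d\cA_\a=\tfrac14\bar\e\,\G_\a\Lambda\,,\qquad\d A_\a=\tfrac14\bar\e\,\G_\a\xi\,,\qquad\d w_b=\tfrac r4\,\bar\e\,\G_b\xi\,.
\end{equation}
The transformations of the metric, two-form, dilaton and hyperscalars keep the form \eqref{susy6}. Thus the ansatz is preserved by four-dimensional local $N=1$ supersymmetry.

\subsection{The Fermionic Sector}
\label{s:ferm}

We return to arbitrary $Q$ and substitute \eqref{fansatz} into \eqref{feom6}. We shall need two identities, the first of which follows from \eqref{key}:
\begin{equation}
\ip{\Theta(X)}{\hat\l}-2rX^c\hat\psi_c=\k X^i\check\Lambda^i\,,\qquad
\hat\l+r^{-1}w_c\hat\psi_c=Q\check\Lambda^3+\tilde\xi\,,\qquad\tilde\xi\equiv\xi+\frac{w_c\,\xi_c}{2r^2}\,.
\label{fids}
\end{equation}
In $\hat\cE^\psi_M$, the explicit three-form term combines with the connection on the vector index to give the connection $\hat\omega^-$ of \eqref{torsion}.

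In $\hat\cE^\psi_\a$ and $\hat\cE^\rho$, the terms containing $f$ assemble into the first combination in \eqref{fids}. The other terms containing $\hat\psi_c$ and $\hat\l$, in these two equations and in $\hat\cE^\z$, assemble into the second. Its $y$-dependent part $Q\check\Lambda^3$ drops out in each case, because $\ip{D_\a w_c}Q=0$, $\ip\cS Q\Lambda=2\cT\Lambda=0$ and $k_Q=0$ respectively. Using also $\pa_c\check\Lambda^c=0$, we obtain the neutral equations
\begin{align}
\hat\cE^\psi_\a&=\DD\psi_\a-\tfrac12H_{\a\b\g}\G^\g\psi^\b+\tfrac12\G^\b\big(\k\cF^i_{\a\b}\Lambda^i+\ip{F_{\a\b}}\xi\big)+\tfrac1{2r}\G^c\ip{D_\a w_c}{\tilde\xi}\nn\\
&\quad-\cD_\a\rho+2D_\a q\circ\z\,,\nn\\
\hat\cE^\rho&=\DD\rho-(\cD^\a-2\pa^\a\Phi)\psi_\a-\tfrac\k8\slashed\cF^i\Lambda^i-\tfrac12\ip\cS{\tilde\xi}-(\G^\a D_\a q+r^{-1}\G^ak_a)\circ\z\,,\nn\\
\hat\cE^\z&=\DD\z-2D^\a q\cdot\psi_\a-2k_I\cdot\tilde\xi^I+(\G^\a D_\a q+r^{-1}\G^ak_a)\cdot\rho\,.
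\label{f4a}
\end{align}

The two remaining equations do depend on $y$. With $\slashed D=\G^\a D_\a$, they are
\begin{align}
\hat\cE^\psi_c&=(\DD+\G^b\pa_b)\hat\psi_c+\tfrac1{2r^2}\ve_{cb}\,\slashed j\,\hat\psi_b-\tfrac1{2r}\ip{\slashed Dw_c}{\hat\l}+\tfrac1{2r^2}\ve_{cb}\G^b\ip\Sigma{\hat\l}\nn\\
&\quad+\big(rf^c_{\a\b}\G^\b-\tfrac1{2r^2}\mu_{\a\,cb}\G^b\big)\psi^\a-\hat\cD_c\rho+2r^{-1}k_c\circ\z\,,\nn\\
\hat\cE^\l&=(\DD+\G^b\pa_b)\hat\l+\big(r^{-1}\slashed Dw_a-r^{-2}\ve_{ab}\Sigma\,\G^b\big)\hat\psi_a\nn\\
&\quad-\big(\hat F_{\a\b}\G^\b+r^{-1}D_\a w_b\G^b\big)\psi^\a-\hat\cS\rho+4k\circ\z\,.
\label{frest}
\end{align}
We claim that $(\hat\cE^\psi_c,\hat\cE^\l)$ is the lift of the neutral pair
\begin{align}
\cE^\Lambda&=\DD\Lambda-\cF_{\a\b}\G^\b\psi^\a-\tfrac14\slashed\cF\rho\,,\nn\\
\cE^\xi&=\DD\xi+\tfrac1{2r^2}\big(\slashed Dw_a-r^{-1}\ve_{ab}\Sigma\,\G^b\big)\xi_a-\big(F_{\a\b}\G^\b+r^{-1}D_\a w_b\G^b\big)\psi^\a-\cS\rho+4k\circ\z\,.
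\label{f4b}
\end{align}
For the terms in $\psi_\a$ and $\z$ this can be read off from \eqref{frest}. For the terms in $\rho$ it follows from \eqref{ops} and \eqref{QS}. The terms in $\Lambda$ are
\begin{align}
\hat\cE^\psi_c\big|_\Lambda&=-r\DD\check\Lambda^c-\Big(r\,\slashed\pa s\,\d_{cb}+\tfrac1{2r}\ve_{cb}\,\slashed j+\tfrac1{2r}\slashed\mu_{bc}\Big)\check\Lambda^b+\Big(1+\frac{\ip\Sigma Q}{2r^2}\Big)\ve_{cb}\G^b\check\Lambda^3\,,\nn\\
\hat\cE^\l\big|_\Lambda&=\Theta(\DD\check\Lambda)+r^{-1}\G^b\Big([w_b,\Theta(\check\Lambda)]-\Theta([t_b,\check\Lambda])+\ve_{ab}\Sigma\,\check\Lambda^a\Big)\,.
\end{align}
The first two brackets vanish by \eqref{ids}, and the third by the definition of $\Sigma$. For the terms in $\xi$, we first note that
\begin{equation}
\ip Q{\cE^\xi}\big|_\xi=r^{-1}\G^b\big(\ip Q{[w_b,\xi]}+\ve_{ab}\,\xi_a\big)=0\,.
\end{equation}
Then, using $\ip{w_c}{[w_b,\xi]}=\ve_{cb}\ip\Sigma\xi$, we find
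\begin{equation}
\ip{w_c}{\cE^\xi}\big|_\xi=\DD\xi_c-\slashed\pa s\,\xi_c+\tfrac1{2r^2}\ve_{cb}\,\slashed j\,\xi_b-\ip{\slashed Dw_c}\xi+r^{-1}\ve_{cb}\G^b\ip\Sigma\xi=2r\,\hat\cE^\psi_c\big|_\xi\,,
\end{equation}
which proves the claim.

Thus \emph{all the six-dimensional fermionic equations reduce to the four-dimensional equations \eqref{f4a} and \eqref{f4b}}. The kinetic pairing $\hat X_c\hat Y_c+\frac12\ip{\hat X}{\hat Y}$ of two lifts equals $\frac\k2X^iY^i+\frac12\ip{X'}{\tilde Y'}$, with the tilde as in \eqref{fids}. This is independent of $y$ and non-degenerate, so the reduced equations are also the Euler-Lagrange equations of the six-dimensional action evaluated on the ansatz.

When $P_Q=0$ there is no supersymmetry to relate the retained fermions to retained bosons, and it is worth checking their back-reaction directly. In this case neutrality requires $\psi_\a=\rho=\Lambda=0$ and $\xi\in\fg_{1/2}\oplus\fg_{-1/2}$, so that $\hat\psi_M=\hat\rho=0$. The only fermionic terms that contribute to the bosonic equations then have the form $\bar\Xi(\hat\DD+\mathsf m(\hat q))\Xi$, where $\Xi$ collects the suitably normalised gauginos and hyperinos and $\mathsf m$ is their mixing matrix. The Majorana condition gives $\bar\Xi\G^M\Xi=0$, and contracting the Dirac equation with $\bar\Xi\G^{MN}$ gives
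\begin{equation}
(\hat\na_P-2\pa_P\hat\Phi)\big(\bar\Xi\G^{MNP}\Xi\big)=-4\,\bar\Xi\G^{[M}\hat\cD^{N]}\Xi\,.
\end{equation}
With this relation, the effect of the bilinears on \eqref{var} is
\begin{equation}
(2\hat\cE-\hat\cB)_{MN}\ \to\ (2\hat\cE-\hat\cB)_{MN}+\bar\Xi\G_N\hat\cD_M\Xi\,,\qquad2\hat\cY_N\ \to\ 2\hat\cY_N+\bar\Xi\G_N\hat\cS\,\Xi\,,
\end{equation}
together with a neutral addition to $\hat\cX$. The addition to $\hat\cR$ vanishes on shell. Now $\bar\Xi\G_N\cD_\a\Xi$ is neutral, and so vanishes for $N=b$, while $(\hat\cD_c\Xi,\hat\cS\,\Xi)$ is a lift by \eqref{QS}. The corrected equations therefore have the structure described below \eqref{lift}, and the reduction remains consistent when the bilinears are included.

\subsection{The Reduced $N=1$ Action}
\label{s:N1}

For $|P_Q|=\frac12$ the reduced theory is an $N=1$ supergravity, and we can identify the functions that specify it in the standard form \cite{CFGV}. We choose $P_Q=\frac i2\sigma_3$. The covariantly constant complex structure $2P_Q$ makes $\cZ$ a K\"ahler manifold, with coordinates $z$ and metric $h=2\,\pa_z\pa_{\bar z}K_\cZ\,dz\,d\bar z$. From \eqref{ids} we have $\ip{\bar w}{Dw}=-2r^2ds+ij$, and hence
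\begin{equation}
\cG^\a{}_\a=2\left[\frac{|Dw|^2}{\k-|w|^2}+\frac{|\ip{\bar w}{Dw}|^2}{(\k-|w|^2)^2}\right].
\end{equation}
We pass to the Einstein metric $e^{-2\Phi}g_{\mu\nu}$, dualise $H$ to an axion $\sigma$, and set $S=e^{-2\Phi}+i\sigma$. The action \eqref{act4} then has gauge kinetic function $\k S$ for $SU(2)$ and $S$ for $\fh$, and K\"ahler potential
\begin{equation}
K=-\log(S+\bar S)-\log(\k-|w|^2)+K_\cZ(z,\bar z)\,.
\label{K}
\end{equation}

The superpotential can be read off from the gravitino transformation. The Einstein frame gravitino is proportional to $\psi_\a-\frac12\G_\a(\G^\b\psi_\b-\rho)$. By \eqref{susy4}, its variation contains the non-derivative term $\frac1{2r}\G_\a\G^aP_{w_a}\e$. Since $P_{w_2}=[P_Q,P_{w_1}]$, we have $(\G^aP_{w_a})^2\e=-4|P_{w_1}|^2\e$, and so $e^{K/2}|W|=2e^\Phi|P_{w_1}|/r$. The complexified moment map $P_w$ has a single non-zero entry, and up to a phase we obtain
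\begin{equation}
W=2\sqrt2\,e^{-K_\cZ/2}\,(P_w)_{21}\,.
\label{W}
\end{equation}
The appearance of a K\"ahler submanifold, with a superpotential built from a moment map, parallels the truncation of $N=2$ to $N=1$ supergravity in four dimensions \cite{ADF}.

To exhibit the D-terms, we define $m\in\fg_0$ by $P_X=2\ip mXP_Q$ for $X\in\fg_0$. Then $\ip mQ=\frac12$, so that $\mathsf D=2m+\Sigma/(2r^2)$ lies in $\fh$. Completing the square in \eqref{U} gives
\begin{equation}
U=2|\mathsf D|^2+8\sum_{I\perp\fg_0}|P_I|^2+\frac1{r^2}\Big(h(k_a,k_a)-4\ip m{[w_1,w_2]}\Big)\,,
\label{UD}
\end{equation}
and the Einstein frame potential is $e^{2\Phi}U$.

At a point of $\cZ$ fixed by $\fh$, the scalar multiplets other than $S$ transform in
\begin{equation}
\fg_{-1}\oplus T^{1,0}\cZ\,.
\end{equation}
Whenever this is a complex representation of $\fh$, we have a chiral Pauli reduction.

\section{Truncation to the Massless Sector}
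\label{s:massless}

We now specialise to $\cM=Sp(n,1)/(Sp(n)\times Sp(1))$, with $G$ acting through $Sp(n)\times U(1)$. A point of $\cM$ is described by a vector $v\in\mathbb C^{2n}$ with $|v|<1$, or equivalently by the $2n\times2$ matrix $\varphi=(v,\Omega\bar v)$, where $\Omega$ is the symplectic form. The metric at the origin is $h=4|dv|^2$. If $X$ acts as $(X_n,X_1)\in\mathfrak{sp}(n)\oplus\mathfrak{sp}(1)$, then
\begin{equation}
k_X=X_n\varphi-\varphi X_1\,,\qquad P_X=\frac{X_1-\varphi^\dagger X_n\varphi}{1-|v|^2}\,.
\label{coset}
\end{equation}
For $Q_1=\frac i2\sigma_3$ we decompose $\mathbb C^{2n}=\bigoplus_{\nu\in\mathbb Z}R_\nu$, where $Q_n=\frac i2\nu$ on $R_\nu$ and $R_{-\nu}=\bar R_\nu$. Thus $\nu$ is the monopole charge of a hyperino in units of the gravitino charge. By \eqref{coset}, $\cZ$ is the unit ball in $R_1$, and \eqref{K} and \eqref{W} become
\begin{equation}
K=-\log(S+\bar S)-\log(\k-|w|^2)-2\log(1-|z|^2)\,,\qquad W=2\sqrt2\,\Omega(z,wz)\,.
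\label{KW}
\end{equation}
This superpotential is the familiar cubic coupling of six-dimensional gauge theory in $N=1$ superspace \cite{AGW}, which appears here as part of an exact reduction.

The Salam-Sezgin vacuum corresponds to taking $Q$ orthogonal to the kernel of $X\mapsto X_1$. Then $Q$ is central, $\fg=\mathbb RQ\oplus\fh$, there are no fields $w$, and $U$ vanishes at $v=0$. At the linearised level the fields of the minimal model, the $\fh$ vector multiplets and the hypermultiplets do not mix. The massless fields of the minimal model are the supergravity multiplet, the $SU(2)$ vector multiplet and the multiplet of $S$ \cite{ABPQ,GP}. The $\fh$ vector multiplets contribute only their constant modes, since $S^2$ has no harmonic one-forms.

A hyperscalar $v\in R_\nu$ has $Q$ eigenvalue $ib$, with $b=\frac12(\nu-1)$. Expanding \eqref{coset} gives $V=(2-8b|v|^2)/\k+O(v^4)$, which is a six-dimensional squared mass $-b/r^2$. On the monopole harmonics of spin $\ell=|b|,|b|+1,\ldots$, minus the Laplacian has eigenvalues $(\ell(\ell+1)-b^2)/r^2$ \cite{WY}. The four-dimensional squared masses are therefore
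\begin{equation}
M^2=\frac{(\ell-b)(\ell+b+1)}{r^2}\,.
\end{equation}
Each $R_\nu$ with $\nu\geq1$ thus gives a massless scalar multiplet with $SU(2)$ spin $\frac12(\nu-1)$, and there are no others.

If every hyperino has $|\nu|\leq1$, the massless fields are exactly those retained in Section \ref{s:red}, and so they form a consistent truncation. The embedding of $U(1)_R$ found in \cite{PPS} is the case $\mathbb C^{2n}=R_1\oplus R_{-1}$, for which $\cZ=SU(n,1)/U(n)$ and $\fh$ acts through $\mathfrak u(n)$.\footnote{The $U(1)_R$ generator must commute with the rest of the gauge algebra. For this embedding, Schur's lemma then excludes an $E_7$ acting irreducibly on $\mathbb C^{2n}$. The $E_7$ examples of \cite{PPS} should accordingly be regarded as models in which only the $SU(8)$ subgroup of $E_7$ is gauged in six dimensions.} All the chiral matter and all the massless gauge fields of that reduction can therefore be kept together with the $SU(2)$ gauge fields. For instance, $\fh=\mathfrak{so}(10)$ and $R_1=3\times{\bf16}$ gives a three-family $SU(2)\times SO(10)$ supergravity.

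We now show that the condition $|\nu|\leq1$ is also necessary, whatever ansatz is used. By a truncation to massless fields we mean a local Poincar\'e-invariant four-dimensional Lagrangian for some of the massless modes, together with a translation-covariant ansatz. We require that the ansatz agree with the harmonic expansion at first order, and that it involve only finitely many derivatives at each order in the fields.

Suppose that such a truncation is consistent and contains the massless multiplet of some $R_\nu$ with $\nu\geq2$. Let $Y$ be the corresponding harmonic of highest weight, for which $|Y|^2\propto(1+\cos\vartheta)^{2b}$, where $\vartheta$ is the polar angle. Consider the two complexified linear solutions
\begin{equation}
v=v_0\,Y\,e^{ip\cdot x}\,,\qquad\bar v=\bar v_0\,\bar Y\,e^{ip'\cdot x}\,,\qquad p^2=p'^2=0\,,\qquad(p+p')^2=-\frac2{r^2}\,,
\end{equation}
and the terms of the field equations that are bilinear in their amplitudes. Since $p+p'$ is not null, the four-dimensional kinetic operator at this momentum is invertible up to gauge transformations. The source is orthogonal to the gauge modes by the Noether identities. The four-dimensional equations can thus be solved at this order by fields proportional to $e^{i(p+p')\cdot x}$. Their lift would be a smooth six-dimensional solution at the same order, with the same $x$ dependence.

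Let $\g_{MN}$ be its metric perturbation, and let $e^{\a\b}$ be a constant traceless symmetric tensor transverse to $p+p'$. Contracting $\hat\cE_{\a\b}=0$ with $e^{\a\b}$ gives
\begin{equation}
\Big(\na^2_{S^2}+\frac2{r^2}\Big)\,e^{\a\b}\g_{\a\b}=c\,|v_0|^2\,e^{\a\b}p_\a p'_\b\,|Y|^2\,e^{i(p+p')\cdot x}\,,
\end{equation}
where $c$ is a non-zero number and $\na^2_{S^2}$ is the Laplacian on the sphere of radius $r$. The left-hand side is orthogonal to $\cos\vartheta$ on the sphere. On the right-hand side, we may take $p,p'=(E,0,0,\pm E)$ and $e={\rm diag}(0,1,1,-2)$, so that $e^{\a\b}p_\a p'_\b\neq0$, while
\begin{equation}
\frac{\int|Y|^2\cos\vartheta}{\int|Y|^2}=\frac b{b+1}\neq0\,.
\end{equation}
This is a contradiction. As in \cite{DNPW}, the obstruction is a source for a massive graviton. It is non-zero on the mass shell of that graviton, and so no local change of the ansatz can remove it.

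We have thus shown that \emph{the massless sector of the Salam-Sezgin vacuum is a consistent truncation if and only if every hyperino has $|\nu|\leq1$}. For general charges, the reduction of Section \ref{s:red} omits only massless multiplets which no truncation to massless fields can contain. It is therefore the largest consistent truncation to massless $SU(2)$ multiplets about this vacuum.

\section{Reduction Examples}
\label{s:ex}

\subsection{A Three-family Model with Yukawa Couplings}

A superpotential requires a monopole that is not central. We take $G=E_7\times U(1)$, where the $U(1)$ generator $t$ has $t_1=\frac i2\sigma_3$, and we place the hyperinos in
\begin{equation}
\mathbb C^{2n}={\bf56}_{2}\oplus{\bf56}_{-2}\oplus{\bf56}_0\oplus{\bf56}_0\,,
\end{equation}
where the subscripts are the eigenvalues of $-it$. Let $Q'\in\mathfrak e_7$ be the generator that commutes with $E_6$, normalised so that the eigenvalues of $-iQ'$ are \cite{Slansky}
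\begin{equation}
{\bf56}={\bf1}_{-3/2}+\overline{\bf27}_{-1/2}+{\bf27}_{1/2}+{\bf1}_{3/2}\,,\qquad
{\bf133}={\bf27}_{-1}+{\bf78}_0+{\bf1}_0+\overline{\bf27}_{1}\,.
\end{equation}
We choose $Q=t+Q'$ and write $\k'=\ip{Q'}{Q'}$. The reduced gauge group is locally $SU(2)\times E_6\times U(1)$. The field $w$ is a ${\bf27}$. The space $R_1$ consists of a singlet $z_0$ from ${\bf56}_2$ and two ${\bf27}$'s, $z_1$ and $z_2$, from the copies of ${\bf56}_0$. Since $wz_0=0$, the superpotential \eqref{KW} is
\begin{equation}
W\propto d(w,z_1,z_1)+d(w,z_2,z_2)\,,
\end{equation}
where $d$ is the cubic invariant of $E_6$. The coefficient is non-zero, since otherwise ${\bf27}_{1/2}+{\bf1}_{3/2}$ would be an invariant subspace of the ${\bf56}$.

Consider the configurations with $w=z_1=z_2=0$. By \eqref{coset}, the moment maps of all the generators orthogonal to $t$ and $Q'$ vanish there, and
\begin{equation}
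\ip{Q'}{\mathsf D}=\frac{3|z_0|^2}{1-|z_0|^2}-\frac{\k'}\k\,.
\end{equation}
Since $\ip Q{\mathsf D}=0$ identically, all the D-terms vanish at
\begin{equation}
|z_0|^2=\frac{\k'}{3\k+\k'}<1\,.
\end{equation}
At this point the potential \eqref{UD} and its first derivatives vanish, as do the variations \eqref{susy4} for constant $\e$. We therefore have a supersymmetric Minkowski vacuum for any values of the gauge couplings. The $U(1)$ vector multiplet absorbs $z_0$ and becomes massive. The reduced theory is left with an unbroken $SU(2)\times E_6$ and three massless chiral ${\bf27}$'s with Yukawa couplings.

\subsection{The $E_6\times E_7\times U(1)_R$ Model}

In the anomaly-free model of \cite{RSSS}, the hyperinos lie in the ${\bf912}$ of $E_7$ and are neutral under $E_6$ and under the generator $t$ of $U(1)_R$. A monopole along $t$ has $R_1=0$ and gives no chiral matter. Two other embeddings do give chiral reductions.

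First let $Q$ be the generator of $E_6$ for which ${\bf78}={\bf45}_0+{\bf1}_0+{\bf16}_{1/2}+\overline{\bf16}_{-1/2}$. Then $P_Q=0$ and $\cZ=\cM$, and there are no fields $w$. The reduced theory has gauge group locally $SU(2)\times SO(10)\times E_7\times U(1)_R$. It contains all the hyperscalars, with potential $U=V-2/\k$. The neutral fermions come from the gauginos in ${\bf16}_{1/2}$, which are $Sp(1)$ doublets. They form two ${\bf16}$'s of the same chirality and opposite R-charge. If the couplings are such that $\k=\ip tt$, then $v=0$ is a Minkowski vacuum. This is the non-supersymmetric two-family compactification of \cite{RSSS}. By Section \ref{s:ferm}, its two families belong to a consistent truncation together with all the gauge fields just listed, even when their back-reaction on the bosons is included.

Alternatively, we can take $Q=t+Q'$, with $Q'\in\mathfrak e_7$ as before. The ${\bf912}$ decomposes into $({\bf351}+{\bf27})_{1/2}+{\bf78}_{3/2}$ and the conjugate representations \cite{Slansky}. We obtain an $N=1$ supergravity with gauge group locally $SU(2)\times E_6\times E_6\times U(1)$. It has chiral matter in the ${\bf351}+{\bf27}+{\bf27}$ of the $E_6$ contained in $E_7$, with the couplings \eqref{KW}. In this case the potential at the symmetric point is $2/\ip tt-2/\k>0$, so that point is not a Minkowski vacuum.

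\section{Conclusion}

We have constructed a consistent $S^2$ reduction of matter-coupled six-dimensional gauged supergravity which keeps the $SU(2)$ isometry gauge fields together with further gauge fields and chiral matter. To our knowledge, no Pauli reduction to a chiral four-dimensional theory was previously known. The reduction contains that of \cite{GP} and all the massless fields of \cite{PPS}. It also allows general hypermultiplet geometries, general monopole embeddings and a superpotential. The key step is to tie the radius of the sphere to the charged scalars, by $2r^2+|w|^2=\k$. This one relation removes the sources for the massive gravitons and for the vector along the monopole, and makes the equation for the radius a consequence of the Yang-Mills equation.

The vector along the monopole direction is not retained. Our results therefore do not conflict with the finding of \cite{PPS} that this massive field cannot accompany the $SU(2)$ gauge fields, but they show that chirality does not depend on which of the two is kept. The actual restriction on chiral matter is the one found in Section \ref{s:massless}. About the Salam-Sezgin vacuum, a massless hypermultiplet mode can be retained, together with its $SU(2)$ partners, in a truncation to massless fields exactly when it is an $SU(2)$ singlet.

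Two questions are left open. We have not checked the fermion bilinears in the bosonic equations when $P_Q\neq0$, nor the quartic fermion terms in any case. We have also not included the Green-Schwarz counterterms, which change the dilaton dependence of the gauge kinetic terms (see, for example, \cite{GPSS}). The cancellations of Section \ref{s:bos} rely on the classical form of those terms, and we make no claim that they survive this modification.

\appendix
\section{Conventions and Lemmas}
\label{app}

The signature is mostly plus, $\{\G_M,\G_N\}=2g_{MN}$, $\ve_{12}=1$ and $F=dA+\frac12[A,A]$. In Section \ref{s:red} all components refer to the orthonormal frame \eqref{ansatz}. Our fields are related to the Einstein frame fields of \cite{PPS}, labelled by $E$, through
\begin{gather}
\Phi=-\tfrac12\phi_E\,,\qquad g_{MN}=e^\Phi g^E_{MN}\,,\qquad\e=e^{\Phi/4}\e_E\,,\qquad\psi_M=e^{\Phi/4}\big(\psi_M+\tfrac12\G_M\chi\big)_E\,,\nn\\
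(\chi,\l,\z)=e^{-\Phi/4}\big(\chi,\sqrt2\,\l,\psi_{\rm hyper}\big)_E\,.
\end{gather}
Up to powers of $e^\Phi$, the Einstein frame gravitino, tensorino, gaugino and hyperino equations are respectively
\begin{equation}
\cE^\psi_M+\G_M\cE^\rho\,,\qquad-\tfrac12\G^M\cE^\psi_M-\cE^\rho\,,\qquad\tfrac1{\sqrt2}\cE^\l\,,\qquad\cE^\z\,.
\end{equation}
This follows on using $\G^{MNR}=\G^M\G^{NR}-g^{MN}\G^R+g^{MR}\G^N$ and $\G^N\G^{(p)}\G_N=(-1)^p(6-2p)\G^{(p)}$.

One sign needs comment, because the cancellation of the Pauli coupling in \eqref{ops} depends on it. Write the Einstein frame hyperino equation as $\slashed D\z+\frac\eta{24}e^{\phi/2}\slashed H\z-\G^N\slashed Dq\cdot\psi_N+\ldots=0$. Under $\d\z=\slashed Dq\cdot\e$ and $\d\psi_N=D_N\e+\frac1{48}e^{\phi/2}\slashed H\G_N\e$, the terms containing both $H$ and $Dq$ are
\begin{equation}
e^{\phi/2}\Big(\tfrac\eta{24}\slashed H\slashed Dq-\tfrac1{48}\G^N\slashed Dq\,\slashed H\G_N\Big)\cdot\e=\tfrac{\eta-1}{24}\,e^{\phi/2}\slashed H\slashed Dq\cdot\e\,.
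\end{equation}
The hyperscalar equation contains no such terms, so supersymmetry requires $\eta=1$, as in \eqref{feom6}. The opposite sign is printed in the arXiv version of \cite{PPS}.

For the ansatz \eqref{ansatz}, the components of the field strengths with sphere indices are
\begin{equation}
\hat F_{\a a}=r^{-1}D_\a w_a\,,\quad\hat F_{ab}=r^{-2}\ve_{ab}\Sigma\,,\quad\hat H_{\a\b a}=-rf^a_{\a\b}\,,\quad\hat H_{\a ab}=-r^{-2}\ve_{ab}\,j_\a\,.
\end{equation}
The spin connection is
\begin{equation}
\hat\omega_{\a\b}=\omega_{\a\b}-\tfrac r2f^a_{\a\b}\hat e^a\,,\qquad\hat\omega_{a\a}=\pa_\a s\,\hat e^a+\tfrac r2f^a_{\a\b}e^\b\,,\qquad\hat\omega_{ab}=-\ve_{ab}\th^3\,.
\label{omega}
\end{equation}
Omitting the $\th^3$ term, the connections $\hat\omega^\pm_{P\,MN}=\hat\omega_{P\,MN}\pm\frac12\hat H_{PMN}$ have the following components with sphere indices:
\begin{align}
\hat\omega^+_{c\,\a\b}&=-rf^c_{\a\b}\,,&\hat\omega^+_{\g\,a\a}&=0\,,&\hat\omega^+_{c\,a\a}&=-\frac{\mu_{\a\,ca}}{2r^2}\,,&\hat\omega^+_{\g\,ab}&=-\frac{\ve_{ab}\,j_\g}{2r^2}\,,\nn\\
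\hat\omega^-_{c\,\a\b}&=0\,,&\hat\omega^-_{\g\,a\a}&=rf^a_{\a\g}\,,&\hat\omega^-_{c\,a\a}&=-\frac{\mu_{\a\,ac}}{2r^2}\,,&\hat\omega^-_{\g\,ab}&=\frac{\ve_{ab}\,j_\g}{2r^2}\,.
\label{torsion}
\end{align}
The Ricci tensor and the second derivatives of the dilaton are
\begin{align}
\hat R_{\a\b}&=R_{\a\b}-2\na_\a\na_\b s-2\pa_\a s\,\pa_\b s-\tfrac12r^2f^a_{\a\g}f^a_\b{}^\g\,,&\hat\na_\a\hat\na_\b\hat\Phi&=\na_\a\na_\b\hat\Phi\,,\nn\\
\hat R_{\a a}&=\tfrac12r^{-3}D^\b(r^4f^a_{\a\b})\,,&\hat\na_\a\hat\na_a\hat\Phi&=-\tfrac r2f^a_{\a\b}\pa^\b\hat\Phi\,,\nn\\
\hat R_{ab}&=\d_{ab}\big(r^{-2}-\Box s-2(\pa s)^2\big)+\tfrac14r^2f^a_{\a\b}f^{b\a\b}\,,&\hat\na_a\hat\na_b\hat\Phi&=\d_{ab}\,\pa^\a s\,\pa_\a\hat\Phi\,.
\end{align}
For a two-form or three-form $\Pi$, let ${\rm div}\,\Pi=(\hat D^M-2\pa^M\hat\Phi)\Pi_{M\cdots}$. This is minus the adjoint of the covariant exterior derivative for the measure $e^{-2\Phi}\sqrt{-g}\,d^4x\,\th^1\th^2$, which gives
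\begin{align}
({\rm div}\,\Pi)_\b&=\tD^\a\Pi_{\a\b}+D_a\Pi_{a\b}\,,\nn\\
({\rm div}\,\Pi)_b&=r\tD^\a(r^{-1}\Pi_{\a b})+D_a\Pi_{ab}-\tfrac r2f^b_{\a\b}\Pi^{\a\b}\,,\nn\\
({\rm div}\,\Pi)_{\b\g}&=\tD^\a\Pi_{\a\b\g}+D_a\Pi_{a\b\g}\,,\nn\\
({\rm div}\,\Pi)_{\b c}&=r\tD^\a(r^{-1}\Pi_{\a\b c})+D_a\Pi_{a\b c}+\tfrac r2f^c_{\g\d}\Pi_\b{}^{\g\d}\,,\nn\\
({\rm div}\,\Pi)_{bc}&=r^2\tD^\a(r^{-2}\Pi_{\a bc})-rf^{[b}_{\a\b}\Pi^{c]\a\b}\,.
\end{align}
Here $\tD_\a=D_\a-2\pa_\a\Phi$, while $D_a=\pa_a+r^{-1}{\rm ad}\,w_a$ on $\fg$-valued forms and $D_a=\pa_a$ on $\hat H$.

\end{document}
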